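\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{\bf Young's Theorem for Multiwinner Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize consistent multiwinner rules in the standard model, where a rule outputs only the winning committees. For every number of candidates $m$ and every committee size $k$, a rule is anonymous, neutral, consistent and continuous if and only if it maximizes a sum of committee scores. This holds for ranked ballots, for approval ballots, and for any other finite set of ballots. Without continuity we obtain exactly the lexicographic compositions of such rules, provided that $k<m/4$ or $k>3m/4$. For all $m$ and $k$, adding nonimposition and candidate monotonicity characterizes the compositions with monotone, nonconstant scores. This gives full characterizations of committee scoring rules and of approval-based committee scoring rules, which were previously known only for rules that rank all committees.
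\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that two groups of voters would elect the same committee. It is natural to expect that they still elect it when they vote together. For single-winner elections, this requirement of \emph{consistency} is understood completely. Young~\cite{young} proved that the anonymous, neutral and consistent rules are the scoring rules and their compositions, and that a continuity axiom singles out the scoring rules.

Elkind, Faliszewski, Skowron and Slinko~\cite{efss} introduced \emph{committee scoring rules}, a class that includes SNTV, Bloc, $k$-Borda and the Chamberlin--Courant rule. They showed that these rules are consistent and candidate monotone, and they left open whether Young's theorem extends to committees. Skowron, Faliszewski and Slinko~\cite{sfs} gave a positive answer in a different model, where a rule ranks all committees and the axioms apply to each pairwise comparison. A rule that only names the winners supplies no such ranking, so their theorem does not apply to it. The same gap is a known open problem for approval ballots~\cite{ls-choice,dl}.

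We close this gap for both kinds of ballots. Young's characterization of scoring rules holds for committees with no additional axiom (Theorem~\ref{thm:cont}). His characterization of compositions holds with no additional axiom when $k<m/4$ or $k>3m/4$ (Theorem~\ref{thm:comp}), and for all $k$ among nonimposing, candidate monotone rules (Theorem~\ref{thm:mono}). The last result is a converse to the consistency and monotonicity results of Elkind et al. We do not settle the case of discontinuous rules with $m/4\le k\le 3m/4$ that fail one of these two extra axioms.

The difficulty is geometric. A consistent rule divides the space of elections into convex cones, one for each committee. For single winners, any two cones share a wall and all walls look alike. For committees there are up to $k$ kinds of walls, and a subdivision into convex cones need not come from maximizing linear functions. We use the symmetries of pairs of committees to show that exactly three cones meet at each face of codimension two. This allows us to carry a scoring function from one wall to all the others.

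Sections~\ref{sec:prelim} and~\ref{sec:rules} introduce the model and the rules, and Section~\ref{sec:axioms} states the axioms and the results. Section~\ref{sec:regions} describes the cones. The three theorems are proved in Sections~\ref{sec:cont}--\ref{sec:mono}. Earlier work is discussed in Section~\ref{sec:literature}, and Section~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Fix a set $C$ of $m$ candidates and an integer $k$ with $1\le k<m$. A \emph{committee} is a $k$-element subset of $C$, and $\calW$ is the set of all committees. We write $W^c$ for $C\setminus W$, $G$ for the symmetric group $\Sym(C)$, and $G_W$ for the stabilizer of $W$.

The ballots form a finite set $\calB$ on which $G$ acts by renaming candidates. The main examples are \emph{ranked ballots} (linear orders on $C$) and \emph{approval ballots} (nonempty subsets of $C$). An \emph{election} is a finite nonempty sequence of ballots, and $V_1+V_2$ denotes concatenation. A \emph{rule} $\calR$ maps each election to a nonempty set of committees. It is \emph{trivial} if it always returns $\calW$.

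The \emph{atoms} of a pair $(W,X)$ of distinct committees are
\[
D=W\cap X,\qquad A=W\setminus X,\qquad B=X\setminus W,\qquad E=(W\cup X)^c .
\]
We use these letters whenever the pair is clear. The \emph{distance} between $W$ and $X$ is $|A|$. The group $G$ is transitive on ordered pairs at a given distance. We write $Y(W,X)$ for the group of permutations that preserve each atom. A \emph{swap} is an involution that exchanges $A$ with $B$ and fixes all other candidates. A committee \emph{splits} a set if it contains some but not all of its elements.

We use four standard facts.
\begin{description}
\item[(F1)] If $X\notin\{W,W^c\}$, then $G_W$ and $G_X$ generate $G$. Hence the graph that joins committees at distance $t$ is connected, unless $m=2k=2t$.

\item[(F2)] The $G$-module $\Q^{\calW}$ is an orthogonal direct sum of pairwise nonisomorphic irreducible modules $H_j$, $0\le j\le\min(k,m-k)$. The module $H_j$ is spanned by the functions $Z\mapsto\prod_{i=1}^j(z_{a_i}-z_{b_i})$, where $z$ is the indicator vector of $Z$ and the $2j$ candidates are distinct. Let $p_j^W$ be the projection onto $H_j$ of the indicator function of $\{W\}$. Then $p_j^W$ is nonzero and spans the $G_W$-fixed vectors of $H_j$. Irreducible rational modules of $G$ stay irreducible over $\R$, and only the $H_j$ have nonzero $G_W$-fixed vectors. The vectors of $H_j$ fixed by the stabilizer of a partition with block sizes $\mu$ form a space whose dimension is the Kostka number $K_{(m-j,j),\mu}$. See~\cite{james,filmus}.

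\item[(F3)] The graph of a polytope is connected, and it stays connected when one vertex is deleted. Its cycle space is generated by the boundaries of the $2$-faces. The graph that joins committees at distance one is the graph of the hypersimplex. The $2$-faces of the hypersimplex are triangles, each an orbit of $\Sym(\{a,b,c\})$ for some candidates $a,b,c$. See~\cite{ziegler}.

\item[(F4)] Every finite-dimensional totally ordered $\Q$-vector space embeds in a lexicographically ordered $\R^r$ (Hahn's embedding theorem).
\end{description}

\section{Scoring Rules and Their Compositions}\label{sec:rules}

Let $\Lambda$ be a totally ordered $\Q$-vector space. A \emph{scoring function} is a map $f\colon\calB\times\calW\to\Lambda$ such that $f(g\beta,gW)=f(\beta,W)$ for all $g\in G$. For a ranked ballot $\beta$, this means that $f(\beta,W)$ depends only on the positions of the members of $W$. For an approval ballot, it means that $f(\beta,W)$ depends only on $|\beta|$ and $|\beta\cap W|$.

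The rule defined by $f$ returns the committees $W$ that maximize $\sum_{\beta\in V}f(\beta,W)$. It is a \emph{scoring rule} if $\Lambda=\R$. It is a \emph{composite scoring rule} if $\Lambda=\R^r$ with the lexicographic order. A composite rule thus applies $r$ scoring rules in turn, each breaking the ties left by the earlier ones.

To \emph{raise} a candidate $c$ in a ranked ballot is to exchange $c$ with the candidate directly above it. To raise $c$ in an approval ballot that does not contain $c$ is to replace one approved candidate by $c$. In both cases $\beta$ becomes $(c\;c')\beta$ for some candidate $c'$. We call $f$ \emph{monotone} if raising a member of $W$ never decreases $f(\beta,W)$, and \emph{nonconstant} if $f(\beta,\cdot)$ is nonconstant for some $\beta$.

For ranked ballots, scoring rules with monotone $f$ are the \emph{committee scoring rules} of Elkind et al.~\cite{efss}, with real scores allowed. For approval ballots, they are the \emph{approval-based committee (ABC) scoring rules} of Lackner and Skowron~\cite{ls-rank}.

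\section{Axioms}\label{sec:axioms}

The first four axioms are Young's. The last two come from Elkind et al.; we read candidate monotonicity for approval ballots using the notion of raising defined above.

\begin{description}
\item[Anonymity.] The outcome does not depend on the order of the ballots.
\item[Neutrality.] $\calR(gV)=g\calR(V)$ for all $g\in G$.
\item[Consistency.] If $\calR(V_1)\cap\calR(V_2)\neq\emptyset$, then $\calR(V_1+V_2)=\calR(V_1)\cap\calR(V_2)$.
\item[Continuity.] For all $V_1,V_2$ there is a positive integer $N$ with $\calR(NV_1+V_2)\subseteq\calR(V_1)$.
\item[Nonimposition.] Each committee is the unique winner of some election.
\item[Candidate Monotonicity.] If $c$ belongs to a winning committee and is raised in one ballot, then $c$ still belongs to some winning committee.
\end{description}

\begin{theorem}\label{thm:cont}
For all $m$, $k$ and $\calB$, a rule is anonymous, neutral, consistent and continuous if and only if it is a scoring rule.
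\end{theorem}

\begin{theorem}\label{thm:comp}
Let $k<m/4$ or $k>3m/4$. For every $\calB$, a rule is anonymous, neutral and consistent if and only if it is a composite scoring rule.
\end{theorem}

\begin{theorem}\label{thm:mono}
For all $m$ and $k$, a rule on ranked or approval ballots is anonymous, neutral, consistent, nonimposing and candidate monotone if and only if it is a composite scoring rule with a monotone, nonconstant scoring function.
\end{theorem}

\begin{corollary}\label{cor:csr}
A rule on ranked ballots satisfies all six axioms if and only if it is a nontrivial committee scoring rule. A rule on approval ballots satisfies all six axioms if and only if it is a nontrivial ABC scoring rule.
\end{corollary}

Scores are additive, so composite scoring rules are anonymous, neutral and consistent, and scoring rules are also continuous. The trivial rule is the scoring rule with $f=0$. It remains to prove the converse statements for nontrivial rules, and to treat the two extra axioms.

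\section{Winning Regions}\label{sec:regions}

From now on, $\calR$ is a nontrivial, anonymous, neutral and consistent rule. We view an election as a vector in $U=\Q^{\calB}$ that counts the ballots of each kind, and we put $U_\R=\R^{\calB}$. Let $\mathbf 1$ be the election that contains each ballot once. Neutrality gives $\calR(\mathbf 1)=\calW$.

Following Young, we extend $\calR$ to $U$ by setting $\calR(v)=\calR(Nv+N'\mathbf 1)$, where $N$ and $N'$ are positive integers that make the argument an election. By consistency, the choice of $N$ and $N'$ does not matter. The extension is neutral, consistent and invariant under positive scaling, and $\calR(0)=\calW$.

A scoring function is the same thing as a family $s$ of linear maps $s_W\colon U\to\Lambda$ that is \emph{equivariant}, meaning that $s_{gW}(gv)=s_W(v)$.

By consistency, $K_W=\{v\in U: W\in\calR(v)\}$ is a convex cone. Its closure $P_W$ in $U_\R$ is the \emph{cell} of $W$. The \emph{star} of a point $x\in U_\R$ is $\Phi(x)=\{W: x\in P_W\}$.

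\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item The cells have nonempty interiors and cover $U_\R$. Each rational interior point of $P_W$ lies in $K_W$.
\item If $W\ne X$ and the interiors of $P_W$ and $P_X$ meet, then $m=2k$, $X=W^c$ and $K_W=K_X$.
\item For $v\in U$ we have $\calR(v)\subseteq\Phi(v)$, with equality if $\calR$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of the cells is closed and contains $U$, so it is $U_\R$. Thus some cell has an interior point, and by neutrality they all do. A rational interior point of $P_W$ lies in a simplex with vertices in $K_W$. It is a rational convex combination of these vertices, so it lies in $K_W$.

Let $z$ be a rational interior point of both $P_W$ and $P_X$, and let $v\in K_W$. For small rational $\varepsilon>0$ we have $z-\varepsilon v\in K_W$. Hence $X\in\calR(z)=\calR(v)\cap\calR(z-\varepsilon v)$. By symmetry, $K_W=K_X$. If $X\neq W^c$, then (F1) shows that all the sets $K_Z$ coincide, which makes $\calR$ trivial.

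The inclusion in the third claim is clear. Let $v\in P_W$ be rational, and let $z$ be a rational interior point of $P_W$. Then $W\in\calR(av+bz)$ for all rational $a,b>0$, so continuity gives $W\in\calR(v)$.
\end{proof}

We call $\calR$ \emph{paired} if $m=2k$ and $K_W=K_{W^c}$ for all $W$. In that case $W$ and $W^c$ count as a single cell.

Distinct cells have disjoint interiors, so they are separated by hyperplanes. Since they cover $U_\R$, they are polyhedral. Two cells, or their committees, are \emph{adjacent} if they meet in a set of codimension one, called a \emph{wall}. Every facet of a cell is a union of walls. By neutrality, adjacency of two committees depends only on their distance.

For adjacent $W$ and $X$, let $d_{WX}$ be the linear functional of unit length that is nonnegative on $P_W$ and nonpositive on $P_X$. Then $P_W$ is defined by the inequalities $d_{WX}\ge0$.

Call a linear functional \emph{odd for $(W,X)$} if it is fixed by $Y(W,X)$ and negated by every swap. The functional $d_{WX}$ is unique, so it is odd for $(W,X)$. The same is true of $s_W-s_X$ for every real scoring function $s$. The next lemma shows that a functional can rarely be odd for two pairs with a common member.

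\begin{lemma}\label{lem:odd}
Let $\varphi\ne0$ be odd for both $(W,X)$ and $(W,X')$, where $X\ne X'$. Then either $X'=X^c$, or the three committees are pairwise equidistant and some element of $G_W$ negates $\varphi$.
\end{lemma}
\begin{proof}
Put two candidates in the same \emph{class} if their transposition fixes $\varphi$. Each atom of $(W,X)$ lies within a class. A swap $\sigma$ negates $\varphi$, so it permutes the classes, and $A$ and $B$ lie in different classes. If the class of $A$ contained a candidate outside $A\cup B$, then $\sigma$ would preserve this class, and it would contain $B$. So $A$ is a class. In the same way, $B$, $A'=W\setminus X'$ and $B'=X'\setminus W$ are classes.

It follows that $A'\in\{A,D\}$ and $B'\in\{B,E\}$. If $(A',B')=(D,E)$, then $X'=X^c$. If $(A',B')=(D,B)$, then $X'=A\cup B$, and the three committees are equidistant. In this case, conjugating a swap for $(W,X')$ by $\sigma$ gives a permutation that exchanges $A$ with $D$ and negates $\varphi$. The case $(A',B')=(A,E)$ is similar, with a permutation that exchanges $B$ with $E$.
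\end{proof}

Comparisons between committees at distance one always come from a scoring function.

\begin{lemma}\label{lem:cocycle}
Suppose that a linear map $d_{WX}\colon U\to\Lambda$ is given for each ordered pair of committees at distance one. Assume that $d_{gW,gX}(gv)=d_{WX}(v)$, that $d_{XW}=-d_{WX}$, and that $d_{WX}(v)=0$ whenever $\calR(v)=\calW$. Then there is a scoring function $s$ with $d_{WX}=s_W-s_X$ for all these pairs.
\end{lemma}
\begin{proof}
Consider a $2$-face of the hypersimplex, which is an orbit of $\Gamma=\Sym(\{a,b,c\})$. Let $\delta$ be the sum of the maps $d$ around it. Then $\delta(gv)=\mathrm{sgn}(g)\delta(v)$ for $g\in\Gamma$. Hence $\delta(v)=\delta(\bar v)$, where $\bar v=\frac16\sum_{g\in\Gamma}\mathrm{sgn}(g)\,gv$.

Every committee is fixed by some transposition in $\Gamma$, and this transposition maps $\bar v$ to $-\bar v$. So a winner at $\bar v$ also wins at $-\bar v$. Consistency gives $\calR(\bar v)\supseteq\calR(0)=\calW$, and therefore $\delta=0$.

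By (F3), the sum of the maps $d$ along a path depends only on its endpoints. Let $s_W$ be the average, over all $Z\in\calW$, of the sum along a path from $W$ to $Z$.
\end{proof}

\section{Consistency and Continuity}\label{sec:cont}

In this section we prove the following statement. Together with Lemma~\ref{lem:cells}(3), it implies Theorem~\ref{thm:cont}.

\begin{theorem}\label{thm:fan}
Suppose that $\calR$ is continuous or that $m\ne2k$. Then there is a real scoring function $s$ such that $P_W=\{x: s_W(x)\ge s_Z(x)\text{ for all }Z\in\calW\}$ for every $W$.
\end{theorem}

Replacing each winning committee by its complement preserves Young's four axioms, as well as the property of being a scoring rule or a composite scoring rule. So we assume that $k\le m/2$.

\subsection{The Cells Form a Fan}

\begin{lemma}\label{lem:fan}
Any two cells meet in a common face. The cells in a star are connected under adjacency. All cells have the same lineality space $L$, and $L$ is their intersection.
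\end{lemma}
\begin{proof}
We first show that a facet $F$ of $P_W$ cannot contain the walls with two different cells $P_X$ and $P_{X'}$. Suppose that it does, so that $d_{WX}=d_{WX'}$.

If $m\ne2k$, then by Lemma~\ref{lem:odd} some element of $G_W$ negates $d_{WX}$. This is impossible, because $d_{WX}$ is positive on the interior of $P_W$.

Now let $\calR$ be continuous. A swap $\sigma$ for $(W,X)$ preserves their wall. Its fixed space is rational, lies in $\ker d_{WX}$, and meets the relative interior of the wall. So this relative interior contains a rational point $v$, which lies only in the cells $P_W$ and $P_X$. Choose $v'$ for $X'$ in the same way. By consistency and Lemma~\ref{lem:cells}(3), $v+v'$ lies only in the cell $P_W$. But $v+v'\in F$, and every point of $F$ lies in a second cell.

Thus adjacent cells share a whole facet. Given a point $x$, we can join any two cells that contain $x$ by a path that stays close to $x$ and avoids all faces of codimension at least two. This path crosses only common facets that contain $x$. Hence the star of $x$ is connected, and the smallest face containing $x$ is the same in all its cells.

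Taking $x$ in the relative interior of $P_W\cap P_X$ shows that this intersection is a common face. Taking $x=0$ shows that the lineality spaces coincide. Finally, if $x$ lies in all cells, then $x$ and $-x$ lie in a common cell, so $x\in L$.
\end{proof}

Let $\Phi(W,X)$ be the star of a relative interior point of $P_W\cap P_X$. It is the smallest star that contains $W$ and $X$. In particular, it is preserved by $Y(W,X)$ and by the swaps.

A \emph{polygon} is the star of a relative interior point of a face of codimension two. Its cells form a cycle of length at least three, in which exactly the consecutive cells are adjacent. If $(W,X)$ is a \emph{diagonal}, that is, a nonconsecutive pair, then the polygon equals $\Phi(W,X)$. Every star with at least three cells contains a polygon.

\subsection{All Polygons Are Triangles}

If $k=1$, then all pairs of committees are at the same distance, so they are all adjacent. In the next two lemmas we therefore assume that $k\ge2$. Committees at distance one then have different cells.

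\begin{lemma}\label{lem:polygon}
A polygon with at least four cells has a diagonal and a member that is not a union of atoms of this diagonal. Consequently, it contains two nonadjacent committees at distance one.
\end{lemma}
\begin{proof}
Suppose that the first claim fails. Fix a diagonal $(W,X)$ and a swap $\sigma$, which acts as a nontrivial symmetry of the cycle. Since $k\le m/2$, the other members of the polygon are among
\[
W^c,\qquad X^c,\qquad A\cup B,\qquad E,\qquad D\cup E .
\]
The last three sets are fixed by $\sigma$, and they account for at most one cell. Indeed, two such cells would be opposite on the cycle, so they would form a diagonal. They would belong to $A\cup B$ and to a set disjoint from it, and $W$ would split their atom $A\cup B$.

So $W^c$ or $X^c$ gives a further cell, and by applying $\sigma$ we see that both do. The pair $(W,W^c)$ is not a diagonal, since $X$ is not a union of its atoms. Hence $W$ is adjacent to $W^c$, and $X$ is adjacent to $X^c$.

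If there is a fifth cell, then $\sigma$ is a reflection of a pentagon and exchanges two consecutive cells. These are $W,X$ or $W^c,X^c$, but neither pair is adjacent. So the cycle is $W,W^c,X,X^c$.

The involution $\sigma$ maps each of the four cells to the opposite one, so it acts as $-1$ on the plane spanned by the normals of the four walls. Thus $d_{XX^c}=-d_{WW^c}$. This functional is fixed by $G_W$ and by $G_X$, and hence by $G$. But some permutation negates it, a contradiction.

For the second claim, let $Z$ be a member that splits an atom of a diagonal $(W,X)$. Some transposition $\tau\in Y(W,X)$ moves $Z$, so $\tau$ acts as the reflection of the cycle through $W$ and $X$. Then $Z$ and $\tau Z$ are at distance one and are not consecutive.
\end{proof}

For disjoint sets $S$ and $S'$, write $[S|S']=\{S\cup\{x\}:x\in S'\}$.

\begin{lemma}\label{lem:one}
Suppose that two committees $W,X$ at distance one are not adjacent, and put $Q=A\cup B$. Then $(m,k)=(6,3)$ and $\Phi(W,X)=[D|Q]\cup[Q|E]\cup[E|D]$.
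\end{lemma}
\begin{proof}
No two committees at distance one are adjacent. Since the cells are connected under adjacency, $(m,k)\ne(4,2)$. The star $\Phi=\Phi(W,X)$ has at least three cells, so it contains a polygon.

Put two candidates in the same \emph{block} if their transposition preserves $\Phi$. Each of $D$, $Q$, $E$ lies within a block. A \emph{clique} is a set of committees that are pairwise at distance one. We use three observations.
\begin{enumerate}
\item[(a)] If $Z,Z'\in\Phi$ are at distance one, then $\Phi(Z,Z')=\Phi$. Indeed, $\Phi(Z,Z')\subseteq\Phi$, and the two sets have the same size by neutrality.
\item[(b)] If $Z\in\Phi$, and if $x\in Z$ and $y\notin Z$ lie in the same block, then each of $Z\setminus\{x\}$ and $Z^c\setminus\{y\}$ lies within a block. This follows from (a) with $Z'=(x\;y)Z$.
\item[(c)] If $\Phi$ is covered by two cliques, then $\Phi$ is a polygon. Indeed, a polygon inside $\Phi$ has two cells from the same clique, so by (a) it contains $\Phi$.
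\end{enumerate}

\emph{One block.} Here $\Phi=\calW$. So a point lies in $L$ as soon as its star contains a pair at distance one. Choose an interior point $z_W$ of $P_W$ that is fixed by $G_W$, and put $z_{gW}=gz_W$. Since $\calR$ is nontrivial, $-z_W\notin P_W$.

If $m\ne2k$, then the star of $-z_W$ contains a committee that is moved by a transposition in $G_W$. Hence $-z_W\in L$, a contradiction.

If $m=2k$, then $k\ge3$, and no committee is a union of the sets $D,Q,E$. The point $z_W+z_X$ is fixed by all permutations that preserve these three sets. So its star contains a pair at distance one, and $z_W+z_X\in L$. Applying this to the three pairs in a clique $\{W,X,X'\}$ gives $2z_W\in L$, again a contradiction.

\emph{Two blocks $T$ and $T'$.} We claim that each $Z\in\Phi$ arises from $T$ or $T'$ by adding or deleting at most one candidate. This is clear if $Z$ splits no block. Otherwise, take $x$ and $y$ as in (b). If $Z\setminus\{x\}$ and $Z^c\setminus\{y\}$ lie in different blocks, the claim follows. If they lie in the same block, then the other block is $\{x,y\}$. Then $Z$ also splits the first block, and (b) applied to this split gives $k=m-k=2$, which is excluded.

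So $\Phi$ is covered by two cliques, each an orbit of $\Sym(T)\times\Sym(T')$, and by (c) it is a polygon. No two members of a clique are adjacent. Hence the cycle alternates between the two cliques, and they have the same size. The clique of $W$ has $k+1$ or $m-k+1$ members, so this size is at least three. Each clique is indexed by a block, namely the one from which the added or deleted candidate is taken.

If the two indexing blocks differ, then a transposition in one of them fixes at least three cells of the cycle but not all of them. This is impossible. So, up to renaming, the cliques are $\{T\setminus\{x\}:x\in T\}$ and $[T'|T]$, and $m=2k$. The committee $T\setminus\{x\}$ has two neighbors in the cycle, so it is adjacent to $T'\cup\{y\}$ for some $y\ne x$. By symmetry, it is adjacent to all $k$ such committees. Hence $(m,k)=(4,2)$, which is excluded.

\emph{Three blocks.} The blocks are $D$, $Q$ and $E$. No member of $\Phi$ other than $X$ is at distance one from $W$, since by (a) the corresponding transposition would merge two blocks.

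By (b), each member of $\Phi$ is a union of blocks or lies in $[S|S']$ for blocks $S,S'$ with $|S'|=2$. The only possible union is $E$: if $Q$ is a committee then it is at distance one from $W$, and $D\cup E$ is a committee only for $m=4$. Committees in $[D|E]$ and $[Q|D]$ are at distance one from $W$. This leaves $[D|Q]=\{W,X\}$, $[E|Q]$, $[Q|E]$ and $[E|D]$. The last two can occur only for $(m,k)=(6,3)$.

Suppose that neither of the last two occurs. Then $\Phi\subseteq\{W,X,E\}$ or $\Phi\subseteq\{W,X,W^c,X^c\}$. By (c), $\Phi$ is a polygon, and $(W,X)$ is a diagonal. So its cells are those of $W,X,W^c,X^c$, which contradicts Lemma~\ref{lem:polygon}.

Hence $(m,k)=(6,3)$, and $\Phi$ contains $[Q|E]$ or $[E|D]$. Let $\gamma$ be a permutation that maps $D$ to $Q$, $Q$ to $E$, and $E$ to $D$. By (a), $\gamma$ preserves $\Phi$. So $\Phi$ contains both $[Q|E]$ and $[E|D]$. It does not contain $[E|Q]$, whose image is $[D|E]$.
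\end{proof}

Given a real scoring function $s$, call an adjacent pair $(W,X)$ \emph{regular} if $d_{WX}$ is a positive multiple of $s_W-s_X$. This property depends only on the distance between $W$ and $X$.

\begin{lemma}\label{lem:anchor}
Every polygon has three cells. Moreover, there is a real scoring function $s$ with a regular pair $(W,X)$, where $X\ne W^c$ unless $m=2$. If $\calR$ is paired, then $s_Z=s_{Z^c}$ for all $Z$.
\end{lemma}
\begin{proof}
Suppose first that committees at distance one are adjacent. Then all polygons have three cells, by Lemma~\ref{lem:polygon}. Lemma~\ref{lem:cocycle}, applied to the wall normals, gives $s$. If $\calR$ is paired, then $d_{WX}=d_{W^cX^c}$, so $s_Z-s_{Z^c}$ does not depend on $Z$. It changes sign when $Z$ is replaced by $Z^c$, so it is zero.

Otherwise, we are in the case $(m,k)=(6,3)$ of Lemma~\ref{lem:one}. The star $\Phi$ described there is not closed under complements, so $\calR$ is not paired. It consists of three pairs at distance one, and all its other pairs are at distance two. Since $\Phi$ is connected, committees at distance two are adjacent. Each member of $\Phi$ thus has four neighbors in $\Phi$, so no polygon contains $\Phi$. By Lemma~\ref{lem:polygon}, all polygons have three cells.

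Let $M$ be an irreducible submodule of $U_\R$ that is not contained in $L$, so that $M\cap L=0$. Take a nonzero $x\in M$ and a cell $P_Z$ that contains it. The sum of the $G_Z$-translates of $x$ is nonzero, since otherwise $-x\in P_Z$ and $x\in L$. By (F2), $M\cong H_j\otimes\R$ for some $j$. We have $j\neq0$, since vectors fixed by $G$ lie in every cell.

If $j\in\{1,2\}$, then $M$ has a nonzero vector fixed by $\Sym(D)\times\Sym(D^c)$. This group has three orbits on $\calW$, and they contain $[D|Q]$, $[E|D]$ and $[Q|E]$, respectively. The star of the vector is a union of orbits. By (a) above it contains $\Phi$, and hence all three orbits. So the vector lies in $L$, a contradiction.

Thus $U_\R$ is the direct sum of $L$ and copies of $H_3\otimes\R$. Let $Z,Z'$ be at distance two. The vectors of $H_3$ fixed by $Y(Z,Z')$ form a space of dimension $K_{(3,3),(2,2,1,1)}=2$. It is spanned by $p_3^Z+p_3^{Z'}$ and $p_3^Z-p_3^{Z'}$, which are nonzero by (F1), and only multiples of the latter are negated by swaps. So $d_{ZZ'}$ vanishes on $L$, and on each copy of $H_3\otimes\R$ it is a multiple of $q\mapsto q(Z)-q(Z')$. Therefore $d_{ZZ'}=s_Z-s_{Z'}$ for some real scoring function $s$.
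\end{proof}

\subsection{From One Wall to All Walls}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Take $s$ from Lemma~\ref{lem:anchor}. Consider a polygon $W_1,W_2,W_3$ in which $(W_1,W_2)$ is regular and $W_2\neq W_1^c$. We show that its other two pairs are regular. Write $s_i$ for $s_{W_i}$.

The three cells surround a face of codimension two. So there are positive multiples $e_{ij}$ of the normals $d_{W_iW_j}$ with $e_{13}=e_{12}+e_{23}$. Scale them so that $e_{12}=s_1-s_2$. Then
\[
\varphi:=e_{13}-(s_1-s_3)=e_{23}-(s_2-s_3)
\]
is odd for both $(W_3,W_1)$ and $(W_3,W_2)$. If $\varphi=0$, both pairs are regular. Otherwise, by Lemma~\ref{lem:odd}, the three committees are equidistant, and both pairs are regular because $(W_1,W_2)$ is.

Now fix $W$. Join two facets of $P_W$ if they share a face of codimension two. This gives the graph of a polytope, namely a cross-section of the dual cone. Joined facets come from a polygon with three cells. So regularity passes along every edge that starts at a facet other than the wall with $P_{W^c}$. By (F3) and Lemma~\ref{lem:anchor}, all facets are regular.

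Let $P'_W$ be the set of points at which $s_W$ is maximal. We have shown that $P'_W\subseteq P_W$. Conversely, an interior point of $P_W$ lies in some $P'_Z\subseteq P_Z$. Then $P_Z=P_W$, and so $s_Z=s_W$. Taking closures gives $P_W=P'_W$.
\end{proof}

\section{Consistency Without Continuity}\label{sec:comp}

Without continuity, the cells do not determine the rule on their boundaries. To describe it there, we restrict the rule to small sets of committees. We allow any $k$ again.

The \emph{interval} between distinct committees $W$ and $X$ is
\[
I(W,X)=\{Z\in\calW: W\cap X\subseteq Z\subseteq W\cup X\}.
\]
A vector $u\in U$ \emph{isolates} a set $I\subseteq\calW$ if $\Phi(u)=\calR(u)=I$. If $\Phi(u)=I(W,X)$ and $u$ is fixed by $\Sym(A\cup B)$, then $u$ isolates $I(W,X)$, because this group is transitive on the interval.

\begin{proposition}\label{pro:intervals}
If every interval is isolated by some vector, then $\calR$ is a composite scoring rule.
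\end{proposition}
\begin{proof}
\emph{Step 1: local rules.} Let $u$ isolate $I$, and let $v\in U$. The cells are closed, so $\calR(Nu+v)\subseteq I$ for large $N$. By consistency, this set does not depend on $N$ once $N$ is large. Call it $\calR_I(v)$. We also put $\calR_\calW=\calR$, which corresponds to $u=0$.

Let $u'$ isolate $I'\subseteq I$. Evaluating $\calR(Nu+Nu'+v)$ in two ways gives
\begin{equation}\label{eq:local}
\calR_{I'}(v)=\calR_I(v)\cap I'\qquad\text{whenever the right-hand side is nonempty.}
\end{equation}
In particular, $\calR_I$ does not depend on the choice of $u$, and so $\calR_{gI}(gv)=g\calR_I(v)$. Each $\calR_I$ is consistent, and $\calR_I(0)=I$.

\emph{Step 2: the scoring function.} Fix $W$ and $X$ at distance one. Let $I=\{W,X\}$ and $K=\{v: W\in\calR_I(v)\}$. Consistency and $\calR_I(0)=I$ show that $X\in\calR_I(v)$ if and only if $-v\in K$. So $K$ is a convex cone with $K\cup-K=U$. It induces a total order on $\Lambda=U/(K\cap-K)$. Let $d\colon U\to\Lambda$ be the quotient map.

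An order-preserving linear map of finite order is the identity. Hence $Y(W,X)$ acts trivially on $\Lambda$. The swap reverses the order, so it acts as $-1$. The maps $d_{gW,gX}(v)=d(g^{-1}v)$ are therefore well defined, and they satisfy the hypotheses of Lemma~\ref{lem:cocycle}. We obtain a $\Lambda$-valued scoring function $s$ such that $\calR_I$ maximizes $s$ on every two-element interval $I$.

Call a distance $t$ \emph{good} if $\calR_I(v)$ is the set of maximizers of $s_Z(v)$ over $Z\in I$, for all $v$ and all intervals $I$ between committees at distance $t$. By~\eqref{eq:local}, if $Z$ and $Z'$ are at a good distance and lie in a set $I$ that is an interval or $\calW$, then
\begin{equation}\label{eq:good}
Z\in\calR_I(v)\ \Longrightarrow\ s_Z(v)\ge s_{Z'}(v),\ \text{ with equality if and only if }Z'\in\calR_I(v).
\end{equation}
So, by (F4), it suffices to show that all distances are good. Distance one is good. Let $t\geq2$, and assume that all smaller distances are good.

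\emph{Step 3: reduction to one pair.} Let $I$ be an interval between committees at distance $t$, and put $\rho=\calR_I$. Identify $I$ with the $t$-element subsets of $T=A\cup B$, and take complements in $T$. Then~\eqref{eq:good} holds for all pairs in $I$ except possibly the complementary ones. By symmetry, it suffices to prove the following:
\begin{equation}\label{eq:goal}
\text{if $A\in\rho(v)$ and $s_B(v)\ge s_A(v)$, then $s_B(v)=s_A(v)$ and $B\in\rho(v)$.}
\end{equation}
Let $\Gamma=\Sym(A)\times\Sym(B)$, and let $\sigma$ be a swap. If a vector has $A$ or $B$ as a winner, then averaging it over $\Gamma$ does not change which of these two win, or their scores. So we may assume that $v$ is fixed by $\Gamma$.

Then there is a $\Sym(T)$-equivariant linear map $\iota\colon\Q^I\to U$ that sends the indicator function of $\{A\}$ to $v$. Apply (F2) to $\Q^I=H_0\oplus\dots\oplus H_t$. Functions in $H_j$ satisfy $q(Z^c)=(-1)^jq(Z)$. By Schur's lemma, there are $\lambda_j\in\Lambda$ such that
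\[
s_Z(\iota q)=q(Z)\lambda_j\qquad(q\in H_j,\ Z\in I).
\]
Up to an additive constant, $s_Z(v)=e(Z)+o(Z)$, where $e$ and $o$ are the sums of $p_j^A(Z)\lambda_j$ over even $j\ge2$ and over odd $j$, respectively. The assumption in~\eqref{eq:goal} says that $o(A)\le0$. Applying~\eqref{eq:good} to $(A,Z)$ and $(A,Z^c)$ gives
\begin{equation}\label{eq:bound}
|o(Z)|+|o(A)|\le e(A)-e(Z)\qquad\text{for all }Z\notin\{A,B\}.
\end{equation}
Choose an even $h\ge2$ for which $\lambda=|\lambda_h|$ is largest. If $\lambda=0$, then all scores in $I$ are equal, so~\eqref{eq:good} gives $\rho(v)=I$, and we are done. So let $\lambda>0$. By~\eqref{eq:bound}, all values $|o(Z)|$ are bounded by an integer multiple of $\lambda$. The same then holds for $|\lambda_j|$ with $j$ odd, since $\lambda_j$ is a rational combination of the values of $o$.

\emph{Step 4: a test vector.} For $j\ge1$, the vectors $p_j^Z$ all have the same length. By (F1), $p_j^Z=p_j^{Z'}$ implies $Z'\in\{Z,Z^c\}$.

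Choose $Z_0\notin\{A,B\}$ to maximize $\theta=\langle p_h^A,p_h^{Z_0}\rangle$. The function $p_h^A+p_h^{Z_0}$ takes the value $\|p_h^A\|^2+\theta$ at $A$, $B$, $Z_0$ and $Z_0^c$. Elsewhere it is at most $2\theta$, which is smaller. Let $q$ be this function multiplied by the sign of $\lambda_h$.

For odd $j$, the vectors $p_j^A$ and $p_j^{Z_0}$ are linearly independent, because $-p_j^{Z_0}=p_j^{Z_0^c}$. So there is a $q_j\in H_j$ with $q_j(A)=p_j^A(A)$ and $q_j(Z_0)=0$. Put
\[
v'=\iota\Bigl(Nq+\sum_{j\text{ odd}}q_j\Bigr)
\]
for a large integer $N$. At $v'$, the committees $Z_0$ and $Z_0^c$ have the same score $\mu$. The committee $A$ has score $\mu+o(A)$, and $B$ has score $\mu-o(A)$. By the bounds from Step~3, all other members of $I$ have score below $\mu$. It follows from~\eqref{eq:good} that $\rho(v')=\{B\}$ if $o(A)<0$, and that $\rho(v')=\{A,B,Z_0,Z_0^c\}$ if $o(A)=0$.

Let $w$ be the average of $v'$ over $\Gamma$. Then $B\in\rho(w)$, and $A\in\rho(w)$ if and only if $o(A)=0$. The average of $q_j$ is $p_j^A$, and the average of $q$ is a multiple of $p_h^A$. Hence $w-\sigma w=v-\sigma v$, that is, $v+\sigma w$ is fixed by $\sigma$.

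Since $A$ wins at both $v$ and $\sigma w$, we have $A\in\rho(v+\sigma w)=\rho(v)\cap\rho(\sigma w)$. This set is preserved by $\sigma$, so it also contains $B$. Thus $B\in\rho(v)$ and $A\in\rho(w)$. The latter gives $o(A)=0$, which proves~\eqref{eq:goal}.
\end{proof}

When committees are small, the hypothesis of Proposition~\ref{pro:intervals} holds automatically.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By taking complements, we may assume that $m>4k$. Take $s$ from Theorem~\ref{thm:fan}, normalized so that $\sum_W s_W=0$. Choose an irreducible submodule $M\subseteq U$ on which $s$ is nonzero. By (F2) and Schur's lemma, the restriction of $s$ to $M$ is a positive real multiple of an isomorphism $M\to H_j$, for some $1\le j\le k$. So it suffices to find, for each interval $I(W,X)$, a function in $H_j$ that is fixed by $\Sym(A\cup B)$ and is maximal exactly on $I(W,X)$.

Let $T=W\cup X$. Then $|E|>2k\ge|T|$. Define
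\[
q_0(Z)=\sum_{\pi}\sum_{S}\prod_{c\in S}(z_c-z_{\pi(c)}),\qquad
q_1(Z)=\sum_{\pi}\sum_{S}|S\cap D|\prod_{c\in S}(z_c-z_{\pi(c)}),
\]
where $\pi$ ranges over the injections $T\to E$ and $S$ ranges over the $j$-element subsets of $T$. Both functions lie in $H_j$ and are fixed by $\Sym(A\cup B)$.

For each $\pi$, at most $k$ of the numbers $z_c-z_{\pi(c)}\in\{0,\pm1\}$ are nonzero. So the inner sum in $q_0$ is at most $\binom kj$, with equality if $Z\subseteq T$. If $Z\not\subseteq T$, then the image of some $\pi$ misses a member of $Z\cap E$, and for this $\pi$ the inequality is strict. Thus $q_0$ is maximal exactly on the committees contained in $T$.

On these committees, $q_1(Z)$ is a positive multiple of $|Z\cap D|$. Hence $q_0+\varepsilon q_1$ has the required properties for small rational $\varepsilon>0$.
\end{proof}

\section{Monotonicity}\label{sec:mono}

Candidate monotonicity gives a second way to isolate intervals. It works for all $m$ and $k$ and does not use Section~\ref{sec:cont}. In this section, ballots are ranked ballots or approval ballots. We identify a ballot with the corresponding basis vector of $U$.

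\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $\calR$ satisfy the five axioms. By nonimposition, it is neither trivial nor paired. Call $\beta'-\beta$ a \emph{$c$-step} if $\beta'$ arises from $\beta$ by raising $c$. Let $u_c$ be the sum of all $c$-steps.

Let $W$ and $X$ be adjacent, let $d=d_{WX}$, and let $c\in A$. We claim that $d(w)\ge0$ for every $c$-step $w$. Otherwise, near a relative interior point of the wall, we find a rational $v$ in the interior of $P_W$ and a rational $\varepsilon>0$ such that $v+\varepsilon w$ is in the interior of $P_X$. Scale these vectors and add copies of $\mathbf 1$. We get an election with unique winner $W$, which turns into one with unique winner $X$ when $c$ is raised in several ballots. This contradicts candidate monotonicity.

Hence $\kappa=d(u_c)$ is nonnegative. Since $d$ is odd, $d(u_c)$ equals $\kappa$ for all $c\in A$, $-\kappa$ for $c\in B$, and $0$ for $c\in D\cup E$. If $\kappa=0$, then $d$ vanishes on all $c$-steps with $c\in A\cup B$. These steps and their reverses lead from any ballot $\beta$ to $\sigma\beta$, where $\sigma$ is a swap. Then $d(\beta)=d(\sigma\beta)=-d(\beta)$ for all $\beta$, which is impossible. So $\kappa>0$.

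For $y\in\Q^C$, put $u(y)=\sum_cy_cu_c$ and $y(Z)=\sum_{c\in Z}y_c$. For each adjacent pair we have shown that $d_{WX}(u(y))=\kappa\,(y(W)-y(X))$, with $\kappa>0$ depending on the pair. So $u(y)\in P_W$ if $W$ maximizes $y(\cdot)$, and $u(y)$ is an interior point of $P_W$ if $W$ is the only maximizer.

Conversely, let $u(y)\in P_Z$, and let $z$ be the indicator vector of $Z$. Then $u(y+\varepsilon z)$ is an interior point of $P_Z$ for every rational $\varepsilon>0$, so it lies in no other cell. Hence $Z$ maximizes $y+\varepsilon z$, and therefore it maximizes $y$. Thus $\Phi(u(y))$ is the set of maximizers of $y$.

Taking $y$ equal to $1$ on $D$, $0$ on $A\cup B$ and $-1$ on $E$, we see that every interval is isolated. By Proposition~\ref{pro:intervals}, $\calR$ is a composite scoring rule. Its scoring function $f$ is nonconstant, since $\calR$ is nontrivial.

To see that $f$ is monotone, let $\beta'=(c\;c')\beta$ arise by raising a member $c$ of $W$, and put $w=\beta'-\beta$. If $c'\in W$, then $f(\beta',W)=f(\beta,W)$. Otherwise, let $X=(c\;c')W$, and let $u$ isolate $\{W,X\}$. For large $N$ we have $\calR(Nu+w)\subseteq\{W,X\}$, so candidate monotonicity gives $W\in\calR(Nu+w)$. Thus $s_W(w)\ge s_X(w)=-s_W(w)$, which means that $f(\beta',W)\ge f(\beta,W)$.

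For the other direction, let $f$ be monotone and nonconstant. For ranked ballots and real scores this direction is known~\cite{efss,fsst}, and the general case is no harder. Raising $c$ does not decrease the score of any committee that contains $c$, and does not increase the score of any other committee. This gives candidate monotonicity.

For nonimposition, fix $W$ and an orbit of ballots $\beta$ for which $f(\beta,\cdot)$ is nonconstant. Form the election of all ballots in this orbit for which $W$ maximizes $f(\beta,\cdot)$. Then $W$ wins. Suppose that some $Z\ne W$, at distance $t$ from $W$, also wins. Then, for each $\beta$ in the orbit, the set of maximizers of $f(\beta,\cdot)$ is closed under moving to a committee at distance $t$. By (F1), either it contains all committees, or $m=2k$ and it is closed under complements. In the latter case it contains the complement of a committee that is most preferred in $\beta$, and this complement minimizes $f(\beta,\cdot)$ by monotonicity. In both cases $f(\beta,\cdot)$ is constant, a contradiction.
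\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:csr}]
Nontrivial scoring rules with monotone $f$ satisfy all six axioms, by Theorems~\ref{thm:cont} and~\ref{thm:mono}. Conversely, let $\calR$ satisfy the six axioms. Theorem~\ref{thm:mono} gives a monotone, nonconstant $f=(f_1,\dots,f_r)$ that defines $\calR$. After deleting leading components that give all committees the same score, we may assume that $f_1$ is nonconstant and monotone.

The rule defined by $f_1$ is then nonimposing, so its cells have disjoint interiors. They contain the corresponding cells of $\calR$, which cover $U_\R$. Hence the two rules have the same cells. Both are continuous, so they coincide by Lemma~\ref{lem:cells}(3).
\end{proof}

For approval ballots, earlier work used a different axiom in place of monotonicity. \emph{Weak efficiency}~\cite{ls-choice,dl} says that if a winning committee contains a candidate whom nobody approves, then it still wins when this candidate is replaced by any nonmember. This axiom is too weak to force monotone scores.

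\begin{example}\label{ex:weak}
Let $C=\{a,b,c,d\}$ and $k=2$. A ballot of size two gives $1$, $0$ or $100$ points to a committee that contains $0$, $1$ or $2$ of its members, respectively. All other ballots give no points.

This scoring rule is weakly efficient. If there are $n\ge1$ ballots of size two, then some committee gets at least $100n/6$ points, while a committee with an unapproved member gets at most $n$. If $n=0$, all committees win.

Now take two ballots $\{a,b\}$, two ballots $\{a,c\}$ and one ballot $\{b,d\}$. The unique winner is $\{a,c\}$. Every monotone scoring function gives $\{a,b\}$ at least as many points as $\{a,c\}$ in this election. So the rule is not an ABC scoring rule.
\end{example}

\section{Related Literature}\label{sec:literature}

The single-winner theory is due to Smith~\cite{smith}, for rules that output rankings, and to Young~\cite{young}, for rules that output winners. The extension of a rule to rational vectors, and the convexity argument in Lemma~\ref{lem:cells}, are Young's. Myerson~\cite{myerson} extended the characterization of single-winner scoring rules to arbitrary ballots. Pivato~\cite{pivato} studied consistent rules with abstract sets of outcomes and with scores in ordered groups. His scoring representation uses stronger symmetry assumptions than the action of $G$ on committees provides.

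The results closest to ours are those of Skowron et al.~\cite{sfs} for ranked ballots and of Lackner and Skowron~\cite{ls-rank} for approval ballots. Both concern rules that rank all committees, and both assume continuity together with a dominance or efficiency axiom. Theorem~\ref{thm:cont} uses only the sets of winners and needs no such extra axiom. Theorems~\ref{thm:comp} and~\ref{thm:mono} also drop continuity. Faliszewski et al.~\cite{fsst} characterize several subclasses of committee scoring rules, assuming from the start that the rule belongs to this class.

For rules that output winners, Lackner and Skowron~\cite{ls-choice} stated a partial characterization of ABC scoring rules. It uses weak efficiency and assumes that any two committees can be the only winners. Dong and Lederer~\cite{dl} observed that its proof is incomplete. The rule in Example~\ref{ex:weak} satisfies all the hypotheses of that statement, so its conclusion has to allow nonmonotone scores.

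Dong and Lederer went on to characterize two subclasses of ABC scoring rules, namely Thiele rules and ballot size weighted approval voting, each by means of an additional structural axiom. They noted that no characterization of the whole class was known. The idea of reading off the scoring function from committees at distance one appears in their proofs, and we use it in Lemma~\ref{lem:cocycle}.

Comparing wall normals around faces of codimension two is a classical way to lift a subdivision to a convex function; see Davis~\cite{davis}. The passage from common facets to common faces in Lemma~\ref{lem:fan} is also classical~\cite{gr}. The new ingredients here are the symmetry arguments in Lemmas~\ref{lem:odd}, \ref{lem:polygon} and~\ref{lem:one}, and the analysis of intervals in Section~\ref{sec:comp}.

\section{Conclusions}\label{sec:conclusions}

Young's four axioms characterize scoring rules for committees of every size, and they do so without any ranking of the losing committees. Adding nonimposition and candidate monotonicity gives exactly the nontrivial committee scoring rules and ABC scoring rules. Dropping continuity from this list gives exactly the monotone compositions.

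One case of Young's theorem on compositions remains open. We do not know whether every anonymous, neutral and consistent rule with $m/4\le k\le3m/4$ is a composite scoring rule. A counterexample would have to fail continuity, and also nonimposition or candidate monotonicity where these are defined. If $m\neq2k$, then by Theorem~\ref{thm:fan} it could differ from a scoring rule only in how it breaks ties.

\end{document}
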